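# A short proof that 3-manifolds efficiently bound 4-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Costantino and Thurston proved that a closed oriented 3-manifold with $t$ tetrahedra bounds a 4-manifold that has a bounded-degree triangulation with $O(t^2)$ simplices. We give a short, self-contained proof using barycentric subdivision, an Euler characteristic count, and coning. It needs no shadows, singularity theory or framings, and it does not assume that 3-manifolds bound.

## 1. Introduction

A *$\Delta$-triangulation* is a decomposition into simplices glued along their faces, with self-gluings allowed. We prove the main theorem of Costantino and Thurston [CT, Theorem 5.2].

**Theorem.** *There is a constant $C$ with the following property. Every closed oriented 3-manifold $M$ that has a $\Delta$-triangulation with $t$ tetrahedra bounds a compact oriented PL 4-manifold $W$ that has a triangulation with at most $Ct^2$ simplices, in which every vertex lies in at most $C$ simplices.*

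### Previous results

The proof in [CT] maps $M$ to the plane and perturbs the map to make it stable. It then classifies the singular fibres of codimension two and analyses each type with a genus 3 Heegaard diagram. This produces a shadow of $M$. The gleams (relative Euler numbers) of the shadow are estimated, and $W$ is obtained from Turaev's reconstruction theorem. To triangulate $W$, the gleams are realized by layers of simplices performing Dehn twists. Churchill [Ch] developed an algorithmic version of this approach.

Lins and Machado [LM] give a quadratic algorithm that produces a surgery presentation from a special kind of triangulation. They leave the existence of such triangulations in general as a conjecture.

The best known asymptotic bound is $O(t^{1+\varepsilon})$ for every $\varepsilon>0$, due to Manin and Weinberger [MW], building on [CDMW]. Their proof uses Gromov–Guth embeddings, a PL Pontryagin–Thom construction and quantitative homotopy theory. It takes as input Rokhlin's theorem that $M$ bounds.

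### What is new

The proof is new; the bound is not. From [CT] we keep the idea of mapping to the plane and filling the circle fibres with discs. Three observations replace the rest of that argument.

1. In a barycentric subdivision, every tetrahedron has two opposite edges of valence exactly four. This gives an explicit map to a square whose singular values form a grid. No stabilization is needed.
2. The piece over each grid square closes up to a union of 3-spheres, because one of two evident Heegaard surfaces has genus zero. This replaces the analysis of singular fibres.
3. Each circle fibre persists over a rectangle, as an actual product. So there are no gleams to define, estimate or realize, and no reconstruction theorem is needed.

The encoding of 3-manifolds by four matchings, and the associated Heegaard surfaces, are classical in the theory of crystallizations; see [FGG] and [Ga]. The switches used below are the "flips" of [LM].

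### Conventions

*Bounded* means bounded by an absolute constant. We may assume that $M$ is connected. We use the following standard facts [Mo, RS].

- In dimensions at most 3, there is no need to distinguish topological from PL manifolds.
- A PL ball is the cone on its boundary.
- Gluing two PL manifolds along compact codimension-zero submanifolds of their boundaries gives a PL manifold.

## 2. Matchings

Let $T$ be a finite set, half of whose elements are called positive and half negative. A *matching* is an involution of $T$ that reverses signs. For matchings $a,b$, an *$ab$-cycle* is an orbit of the group they generate. Write $|ab|$ for the number of $ab$-cycles.

Two matchings $a,a'$ *differ by a switch* if they disagree on exactly four elements. These four elements then form one $aa'$-cycle, and
$$|aa'|=\tfrac12|T|-1,\qquad |a'b|=|ab|\pm1\quad\text{for every matching } b. \tag{1}$$
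For the second formula, note that $|ab|$ is the number of cycles of the permutation $ba$ of the positive elements. A switch multiplies this permutation by a transposition.

Given four matchings $p,p',q,q'$, label the faces of a tetrahedron $\Delta$ by these four symbols. Take a copy $\Delta_\tau$ for each $\tau\in T$. For each label $a$, glue the $a$-face of $\Delta_\tau$ to the $a$-face of $\Delta_{a\tau}$ by the identity. Call the result $X(p,p';q,q')$. The signs orient it. Its *$ab$-edges*, those lying between an $a$-face and a $b$-face, correspond to the $ab$-cycles.

**Lemma 1.** *Suppose that $p,p'$ are equal or differ by a switch, and likewise $q,q'$. Then every component of $X=X(p,p';q,q')$ is a 3-sphere.*

*Proof.* The hypothesis passes to components, so assume that $X$ is connected, with $2d$ tetrahedra.

Consider a vertex opposite the $p'$-faces. Its link is a closed connected orientable surface made of, say, $2e$ triangles glued by $p,q,q'$. The vertices of the link correspond to at least $e-1$ cycles of type $qq'$, at least one of type $pq$, and at least one of type $pq'$. Its Euler characteristic is therefore at least $(e+1)-3e+2e>0$, so it is a sphere. By symmetry all vertex links are spheres, and $X$ is a closed 3-manifold.

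In each tetrahedron, take the middle quadrilateral separating the $pq'$-edge from the opposite $p'q$-edge. These quadrilaterals form a closed connected orientable surface $\Sigma$. Each side of $\Sigma$ is a regular neighbourhood of a graph, so $\Sigma$ is a Heegaard surface. It has $2d$ faces, $4d$ edges, and one vertex on each edge of $X$ of the other four types. Hence
$$\chi(\Sigma)=|pp'|+|qq'|+|pq|+|p'q'|-2d .$$
We have $|pp'|,|qq'|\ge d-1$, so $\chi(\Sigma)\le 0$ forces $p\ne p'$ and $|pq|=1$. In that case $|p'q|=2$ by (1), and exchanging the roles of $p$ and $p'$ gives a Heegaard surface with $\chi>0$. Either way, $X$ has a Heegaard splitting of genus zero. ∎

### The matchings of $M$

Let $T$ be the set of the $24t$ tetrahedra in the barycentric subdivision of $M$. They correspond to flags
$$\text{vertex}\subset\text{edge}\subset\text{triangle}\subset\text{tetrahedron}$$
in the $t$ original tetrahedra, taken before gluing. Number the vertices of each $\tau\in T$ by the dimensions $0,1,2,3$. Call $\tau$ positive if this order agrees with the orientation of $M$. Let $r_k\tau$ be the neighbour of $\tau$ across the face opposite vertex $k$. Each $r_k$ is a matching. Since $M$ is a manifold, all identifications follow from those of the faces, so
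$$M=X(r_0,r_2;r_1,r_3).$$

Every $r_0r_2$-cycle has exactly four elements: an edge of a tetrahedron has two ends and lies in two of its faces. Every $r_1r_3$-cycle also has exactly four elements: a corner of a triangle lies on two of its edges, and the triangle has two sides in $M$.

Put $n=6t$. List the $r_0r_2$-cycles as $A_1,\dots,A_n$ and the $r_1r_3$-cycles as $B_1,\dots,B_n$. For $0\le i,j\le n$ define
$$
p_i=\begin{cases}r_2&\text{on }A_1\cup\dots\cup A_i,\\ r_0&\text{elsewhere,}\end{cases}
\qquad
q_j=\begin{cases}r_3&\text{on }B_1\cup\dots\cup B_j,\\ r_1&\text{elsewhere.}\end{cases}
$$
Consecutive terms of each sequence differ by a switch. Thus Lemma 1 applies to each of the $n^2$ spaces $X(p_{i-1},p_i;q_{j-1},q_j)$. We will fill these spheres with balls and glue the balls together to obtain $W$.

## 3. The 4-manifold

### Boxes

Given any two sequences of matchings $a_0,\dots,a_m$ and $b_0,\dots,b_m$, take a *box* $\{\tau\}\times[0,m]^2\times[0,1]$ for each $\tau\in T$. Glue bottoms to bottoms and tops to tops by
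$$
\begin{aligned}
(\tau,x,y,0)&\sim(a_i\tau,x,y,0)&&\text{if }|x-i|\le\tfrac12,\\
(\tau,x,y,1)&\sim(b_j\tau,x,y,1)&&\text{if }|y-j|\le\tfrac12 .
\end{aligned}
$$
Call the result $Y(a_0,\dots,a_m;b_0,\dots,b_m)$. The coordinates $(x,y)$ project it to the square $[0,m]^2$. The fibre over a lattice point $(i,j)$ consists of circles, one for each $a_ib_j$-cycle.

For $m=1$, the boxes are simply truncated tetrahedra.

**Lemma 2.** *The space $X(p,p';q,q')$ is obtained from $Y(p,p';q,q')$ in two steps.*

1. *Attach a disc to each circle over a corner of $[0,1]^2$.*
2. *For each side of $[0,1]^2$, take the closed surface formed by its preimage and the discs at its two ends, and attach a cone to each component.*

*The components in step 2 are the vertex links of $X(p,p';q,q')$.*

*Proof.* Realize $\Delta$ as $\{(x,y,z):|x|\le z\le 1-|y|\}$. Label its lower faces $p$ (where $x\le0$) and $p'$ (where $x\ge0$). Label its upper faces $q$ (where $y\le0$) and $q'$ (where $y\ge0$).

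The part of $\Delta$ with $|x|,|y|\le\frac14$ becomes a box after rescaling its base and its vertical segments. These boxes are glued as in $Y(p,p';q,q')$.

The planes $x=\pm y$ meet the rest of $\Delta$ in four triangles, each a cone on a vertical edge of the box. These triangles assemble into the discs of step 1. They cut the rest of $\Delta$ into four convex pieces. Each piece is the cone, from a vertex of $\Delta$, on the union of one vertical face of the box and the two adjacent triangles. These pieces assemble into the cones of step 2. ∎

### Construction of $W$

From now on let
$$Y=Y(p_0,\dots,p_n;q_0,\dots,q_n),\qquad Q=[0,n]^2 .$$
Write $Y_K$ for the part of $Y$ over a set $K\subset Q$. A *grid cell* is a vertex, closed edge or closed square of the unit grid on $Q$.

We attach balls to $Y$, treating the grid cells $\kappa$ in order of increasing dimension:

> Let $S_\kappa$ be the union of $Y_\kappa$ and the balls already attached for the proper faces of $\kappa$. Attach a ball along each component of $S_\kappa$. Let $W_\kappa$ be the union of these closed balls.

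For this to make sense, the components of $S_\kappa$ must be spheres. For a vertex they are circles. For a square $s=[i-1,i]\times[j-1,j]$ we have $Y_s=Y(p_{i-1},p_i;q_{j-1},q_j)$. By Lemmas 1 and 2, $S_e$ is a disjoint union of 2-spheres for each side $e$ of $s$, and
$$S_s\cong X(p_{i-1},p_i;q_{j-1},q_j)$$
is a disjoint union of 3-spheres.

Let $W$ be the resulting polyhedron. It is the union of the sets $W_s$, each of which is a disjoint union of 4-balls. Moreover $W_s\cap W_{s'}=W_{s\cap s'}$, where $W_\emptyset=\emptyset$.

**Lemma 3.** *$W$ is an orientable PL 4-manifold, and $\partial W\cong M$.*

*Proof.* Add the $W_s$ row by row, from bottom to top and from left to right. Each meets its predecessors in the union of the $W_e$, where $e$ ranges over those of its left and bottom sides that are not in $\partial Q$. This union consists of 3-balls glued along disjoint discs, so it is a compact 3-manifold. By induction, each stage is a PL 4-manifold whose boundary consists of the pieces $Y_s$ and $W_e$ that have occurred exactly once. So $W$ is a PL 4-manifold, and
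$$\partial W=Y\cup\bigcup_{e\subset\partial Q}W_e. \tag{2}$$

Next we show that $Y\cong Y(r_0,r_2;r_1,r_3)$. Let $\tau\in A_i\cap B_j$. The bottom of its box is glued by $r_0$ where $x\le i-\frac12$, and by $r_2$ where $x\ge i-\frac12$. Its top is glued by $r_1$ where $y\le j-\frac12$, and by $r_3$ where $y\ge j-\frac12$. It suffices to slide these dividing lines to the middle.

Choose increasing homeomorphisms $f_k:[0,n]\to[0,1]$ with $f_k(k-\frac12)=\frac12$. On the box of $\tau$, use the homeomorphism
$$(x,y,z)\longmapsto\Big((1-z)f_i(x)+z\,\tfrac xn,\ \ z f_j(y)+(1-z)\tfrac yn,\ \ z\Big).$$
On the bottom this depends only on $i$, and on the top only on $j$. So it respects the gluings. It also preserves the parts over each side and each corner of the square.

By Lemma 2, $M$ is therefore obtained from $Y$ by attaching discs over the four corners of $Q$ and coning off the resulting surfaces over the four sides. These surfaces are vertex links in $M$, so the cones are 3-balls. The circles over the remaining lattice points of $\partial Q$ lie disjointly on the boundaries of these balls, and so they bound disjoint properly embedded discs in them. The discs cut the balls into smaller balls, one for each component of each $S_e$ with $e\subset\partial Q$. This is exactly the description (2), so $\partial W\cong M$.

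Finally, $W$ is obtained from $Y$ by attaching cells of dimension at least 2. Every loop in $W$ is thus homotopic into the orientable boundary, and so $W$ is orientable. ∎

Orient $W$ so that it induces the given orientation on $M$.

## 4. The triangulation

Each of the $n^2$ squares may carry on the order of $n$ balls, which is too many. We show that all but $O(n^2)$ of the 4-balls fit together into products, which can be cut up more economically.

### Rectangles

A circle over the lattice point $(i,j)$ is a closed chain of intervals $\{\tau\}\times[0,1]$, joined at their lower ends by $p_i$ and at their upper ends by $q_j$. Regard circles over different lattice points as *the same* if they consist of the same intervals joined in the same way.

For each $\tau$, the partner $p_i\tau$ changes exactly once as $i$ runs from $0$ to $n$, and likewise for $q_j\tau$. Hence the lattice points over which a given circle $c$ occurs are those of a lattice rectangle $R_c$, possibly a segment or a point. For the same reason, $R_c$ does not meet two opposite sides of $Q$.

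The product $c\times R_c$ is a component of $Y_{R_c}$. Let $D_c$ be a disc with boundary $c$. By induction on dimension, for each grid cell $\kappa\subset R_c$, the ball attached to $c\times\kappa$ can be identified with $D_c\times\kappa$. Thus $W$ contains the pairwise disjoint products $D_c\times R_c$. Call a 4-ball of the construction *special* if it lies in none of them.

Let $c$ be a circle over a corner of $s=[i-1,i]\times[j-1,j]$. Then $s\subset R_c$ unless $c$ passes through $A_i$ or $B_j$. Each of these two sets consists of two matched pairs, so
$$\text{over each corner of $s$, at most four circles $c$ have } s\not\subset R_c. \tag{3}$$
The four boxes of $A_i$ meet in $Y_s$, as do the four boxes of $B_j$. So $W_s$ contains at most two special balls.

### Tiles and columns

Let $R_c^+$ be the rectangle obtained by enlarging $R_c$ by $\frac12$ on all four sides and intersecting with $Q$. By its definition, $Y$ is made of the solid tori $c\times R_c^+$, with identifications only on their boundaries. Tile each $R_c^+$ as follows.

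- Cut the margin $R_c^+\setminus R_c$ into *margin squares* of side $\frac12$.
- If $R_c$ is two-dimensional, cut it into *strips* along the lines $x+y\in\frac12\mathbb Z$.

Each strip is a triangle or quadrilateral with two sides of length $\frac12$ on $\partial R_c$. So the tiling is edge-to-edge. For each tile $\delta$ of $R_c^+$, call the image of $c\times\delta$ in $Y$ a *column*.

By (3), at most four margin columns lie over each quarter of a grid square. So there are at most $16n^2$ margin columns in all.

A rectangle $R_c$ of size $w\times h$, with $w,h>0$, has $2(w+h)$ strips. It has at least that many margin squares, because it has a horizontal side and a vertical side that do not lie in $\partial Q$. So there are at most $16n^2$ strips in all.

### Blocks

For each two-dimensional $R_c$, discard the old subdivision of $D_c\times R_c$. Cut it instead into the balls $D_c\times\lambda$, where $\lambda$ is a strip, a side of a strip, or a vertex of a strip. Along $\partial R_c$, this merely halves the old 3-balls.

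The manifold $W$ is still obtained from $Y$ by attaching discs, 3-balls and 4-balls. The 4-balls are now the special balls and the products $D_c\times(\text{strip})$. Call them *blocks*. They cover $W$ and have the following properties.

**(a)** There are at most $2n^2+16n^2=648\,t^2$ blocks.

**(b)** Each point lies in at most six blocks. Indeed, it lies in at most four special balls, and in at most two strips of a single product $D_c\times R_c$.

**(c)** The boundary of each block consists of at most 16 columns and a bounded number of discs and 3-balls. For a strip this is clear, and for a special ball it follows from (3).

It remains to triangulate $W$ with a bounded number of simplices in each block.

### Triangulating the columns

Choose a point $*_c$ on each circle $c$, and call the image of $*_c\times R_c^+$ in $Y$ a *floor*.

A fibre of $Y\to Q$ is a 1-manifold except for at most two 4-valent vertices. One occurs when $x=i-\frac12$, where the bottoms of the four boxes of $A_i$ meet. The other occurs when $y=j-\frac12$, where the tops of the four boxes of $B_j$ meet. In every fibre, *mark* these vertices and all points that lie on floors.

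A fibre component that is a circle has exactly one mark. Any other fibre component meets only margin columns, and at most 16 of them, so it has at most 18 marks.

Now consider a column $c\times\delta$. The circle over each vertex of $\delta$ carries a bounded number of marks. Over the interior of each side of $\delta$, the marks sweep out a bounded number of horizontal segments, and these end at marks. The circles and segments cut $c\times\partial\delta$ into rectangles, and the floor cuts the column open into a prism.

The marks are defined in $Y$ itself and the tiles meet edge-to-edge, so these decompositions agree wherever columns meet. They divide $Y$ into convex cells, with a bounded number in each column. The boundary of a cell may be subdivided and partly identified with itself.

Cone each cell from its centre, in order of increasing dimension. This gives a $\Delta$-triangulation of $Y$ with a bounded number of simplices in each column. Every column is a subcomplex, and so is its part over any side or vertex of its tile.

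### Triangulating the blocks

Now take the attached discs, then the 3-balls, then the blocks. When we reach each one, its boundary sphere is already a subcomplex. Triangulate it as the cone on that boundary.

By (c), each block receives a bounded number of simplices. By (a), $W$ has $O(t^2)$ simplices. By (b), each vertex lies in a bounded number of them. Two barycentric subdivisions make the triangulation simplicial and change only the constants. Together with Lemma 3, this proves the Theorem. ∎
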